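\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cP}{\mathcal P}
\newcommand{\cH}{\mathcal H}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{coro}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title[Ancient caloric functions beyond polynomial volume growth]{Dimensional bounds for ancient caloric functions beyond polynomial volume growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that on every weighted graph with the normalized Laplacian, ancient caloric functions of polynomial growth are polynomials in time and satisfy the optimal dimensional bound of Colding and Minicozzi. No volume assumption is needed. For unbounded graph Laplacians with an intrinsic metric, and for complete Riemannian manifolds, the same holds if the volume growth is $\exp(o(R^{4/3}))$, and it can fail for the growth $\exp(\varepsilon R^{4/3})$ with any $\varepsilon>0$. In particular, this answers a question of Lin, Qiu, Sun and Zhang on manifolds with Ricci curvature bounded below.
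\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a complete Riemannian manifold or a weighted graph. Fix $x_0\in X$, let $B_R$ be the closed ball of radius $R$ about $x_0$, and put $\R_-:=(-\infty,0]$. For $k\ge0$, let $\cP_k(X)$ be the space of real solutions of $\partial_tu=\Delta u$ on $X\times\R_-$ such that
$$\sup_{B_R\times[-R^2,0]}|u|\le C_u(1+R)^k,\quad\forall R\ge1.$$
Its time-independent elements form the space $\cH_k(X)$ of harmonic functions of growth degree at most $k$.

On a manifold with nonnegative Ricci curvature, $\cH_k$ has finite dimension, as conjectured by Yau and proved in \cite{CM97}. Dimensional bounds for $\cP_k$ go back to Calle \cite{Calle}. Lin and Zhang \cite{LZ} discovered that, under volume doubling and a mean value inequality, the elements of $\cP_k$ are polynomials in time. Colding and Minicozzi then obtained the following estimate, which is an equality on $\R^n$.

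\begin{thm}[\cite{CM21}]\label{thm:CM}
On a complete manifold $M$ of polynomial volume growth,
$$\dim\cP_{2k}(M)\le\sum_{i=0}^k\dim\cH_{2i}(M),\quad k=0,1,2,\dots.$$
\end{thm}

For graphs of polynomial volume growth, Hua proved that $\dim\cP_{2k}\le(k+1)\dim\cH_{2k}$, first for normalized Laplacians \cite{Hua1} and then for unbounded ones \cite{Hua2}. Lin, Qiu, Sun and Zhang \cite{LQSZ} proved polynomiality in time on a class of non-doubling manifolds. They assume a heat kernel bound and a volume condition which forces the growth to be at most $\exp(C\log^2R)$, and they ask whether a lower bound on the Ricci curvature suffices \cite[Section~1, Remark, item~3]{LQSZ}. In this paper we determine how much volume growth these results can tolerate.

Our graphs $G=(V,E,w,\mu)$ are connected, locally finite, simple and undirected. They carry edge weights $w_{xy}=w_{yx}>0$, extended by $0$ to non-adjacent pairs, and vertex weights $\mu_x>0$. The Laplacian is
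$$\Delta f(x):=\frac1{\mu_x}\sum_{y\in V}w_{xy}(f(y)-f(x)).$$
It is called \emph{normalized} if $\mu_x=\sum_yw_{xy}$ for all $x$. This is the setting of \cite{Hua1}, where balls are taken in the combinatorial distance $d$. Our first result removes the volume assumption from the main theorem of that paper, and gives the bound in its optimal form.

\begin{thm}\label{thm:main1}
Let $G$ be any weighted graph with the normalized Laplacian, and let $k\ge0$. Then each $u\in\cP_k(G)$ is a polynomial in $t$, and
\begin{equation}\label{eq:dim}
\dim\cP_k(G)\le\sum_{i=0}^{\lfloor k/2\rfloor}\dim\cH_{k-2i}(G).
\end{equation}
In particular, $\dim\cP_{2k}(G)\le(k+1)\dim\cH_{2k}(G)$.
\end{thm}

For general vertex weights we work in the setting of \cite{Hua2}. A pseudometric $\rho$ on $V$ is \emph{intrinsic} \cite{FLW} if
\begin{equation}\label{eq:intr}
\sum_{y\in V}w_{xy}\rho^2(x,y)\le\mu_x,\quad\forall x\in V.
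\end{equation}
We say that $X$ is \emph{admissible} in either of the following cases.
\begin{itemize}
\item $X$ is a weighted graph with an intrinsic pseudometric $\rho$ whose balls are finite and whose jump size $s:=\sup_{x\sim y}\rho(x,y)$ is finite.
\item $X$ is a complete connected Riemannian manifold without boundary, with distance $\rho$ and volume $\mu$. In this case we put $s:=0$.
\end{itemize}
On an admissible space, balls are taken with respect to $\rho$, and we write
$$\Lambda(R):=\log\big(e+\mu(B_R)\big).$$

\begin{thm}\label{thm:main2}
Let $X$ be admissible.
\begin{enumerate}
\item[(a)] If $\Lambda(R)=o(R^{4/3})$ as $R\to\infty$, then for all $k\ge0$ each $u\in\cP_k(X)$ is a polynomial in $t$, and \eqref{eq:dim} holds on $X$.
\item[(b)] If
$$\int_1^\infty\Big(\frac{R}{\Lambda(R)}\Big)^3dR=\infty,$$
then bounded ancient solutions are stationary, i.e. $\cP_0(X)=\cH_0(X)$.
\end{enumerate}
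\end{thm}

In (a), one cannot replace $o(R^{4/3})$ by $\varepsilon R^{4/3}$. Part (b) covers $\Lambda(R)\le CR^{4/3}(\log R)^{1/3}$, and the exponent $1/3$ cannot be raised. Both facts are contained in the next theorem.

\begin{thm}\label{thm:sharp}
Let $\varepsilon>0$, and let $\kappa=0$ or $\kappa>1/3$. There are an admissible graph with unit edge and vertex weights, and a complete $3$-manifold, on each of which
$$\Lambda(R)\le\varepsilon R^{4/3}(\log R)^\kappa\ \text{ for large }R,\qquad \dim\cH_k\le2\ \text{ for all }k\ge0,$$
and the following holds. If $\kappa=0$, then $\dim\cP_k=\infty$ for every $k>0$. If $\kappa>1/3$, then $\dim\cP_0=\infty$.
\end{thm}

\begin{rem}
\begin{enumerate}
\item Equality holds in \eqref{eq:dim} on $\Z^n$ for every $k$. Indeed, let $D_k$ be the dimension of the space of polynomials on $\R^n$ of degree at most $k$. Then $\dim\cP_k=D_k$ by \cite[Appendix]{Hua1}, and $\dim\cH_k=D_k-D_{k-2}$ by \cite{HJL}.
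\item A lower Ricci bound gives $\Lambda(R)=O(R)$ by volume comparison. Hence Theorem~\ref{thm:main2}(a) answers the question of \cite{LQSZ} affirmatively.
\item The case $k=0$ of Theorem~\ref{thm:main1} is classical, and is an instance of the zero--two law \cite{Der}. Stationarity of nonnegative ancient solutions of subexponential growth was proved by Mosconi \cite{Mos} under a lower Ricci bound, and by Hua and Yang \cite{HY} on graphs of bounded geometry.
\item Part (b) should be compared with Grigor'yan's test $\int^\infty R\,\Lambda(R)^{-1}dR=\infty$ for stochastic completeness of manifolds \cite{Gri}. Integral tests for the time independence of caloric functions were found by R\"osler \cite{Ros} in dimension one, and by Burdzy and Salisbury \cite{BS} in thin tubes, where the test is also cubic.
\end{enumerate}
\end{rem}

The passage from polynomiality in time to \eqref{eq:dim} is the argument of \cite{CM21}. What is new is the proof of polynomiality. In \cite{CM21,Hua1,Hua2} it comes from an $L^2$ Caccioppoli inequality, at the cost of a factor $\mu(B_R)^{1/2}$. For Theorem~\ref{thm:main1} we use instead a pointwise inequality derived from the Poisson distribution. For Theorem~\ref{thm:main2} we work in $L^p(B_R)$ with $p$ growing with $R$, so that the cost is only $e^{\Lambda(R)/p}$. In $L^p$, the heat equation remains dissipative along complex time rays of angle $p^{-1/2}$, as is known from the work of Bakry \cite{Bak} and Liskevich and Perelmuter \cite{LP}. We localize this fact using exponential weights in the manner of Davies \cite{Dav}. The outcome is that a solution with time frequencies above $\omega>0$ must grow by the factor $\exp(c\sqrt\omega Rp^{-3/4})$ from $B_R$ to $B_{4R}$. The exponent $4/3$ results from comparing this gain with the cost.

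Section~\ref{sec:cacc} contains the two Caccioppoli type inequalities. Theorems~\ref{thm:main1} and \ref{thm:main2} are proved in Sections~\ref{sec:pf1} and \ref{sec:pf2}, and the examples are constructed in the Appendix. The letter $C$ stands for constants whose value can differ between occurrences.

\section{Caccioppoli type inequalities for heat equations}\label{sec:cacc}

We begin with the normalized Laplacian. Here $\Delta=P-I$, where $Pf(x):=\mu_x^{-1}\sum_yw_{xy}f(y)$. Note that $P^nf(x)$ is an average of values of $f$ at distance at most $n$ from $x$. Let $\pi_n(\tau):=e^{-\tau}\tau^n/n!$.

\begin{thm}\label{thm:point}
Let $\Delta$ be normalized and $u\in\cP_k(G)$. For all $q\in\N$, $x\in V$, $t\le0$ and $\tau>0$,
\begin{equation}\label{eq:point}
|\partial_t^qu(x,t)|^2\le\frac{q!}{\tau^q}\sum_{n=0}^\infty\pi_n(\tau)\,|P^nu(x,t-\tau)|^2.
\end{equation}
\end{thm}

\begin{proof}
The function $v=e^tu$ satisfies $\partial_t^nv=P^nv$. For fixed $x$ and $t$ in a compact interval, this is bounded by $C(1+n)^k$. By Taylor's formula, $v(x,\cdot)$ is the sum of its Taylor series at any $t_0\le0$, and this series converges on $\C$. Thus
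$$u(x,t)=\sum_n\pi_n(t-t_0)P^nu(x,t_0).$$
Differentiating $q$ times in $t$ and then taking $t_0=t-\tau$, we obtain
$$\partial_t^qu(x,t)=\sum_n\pi_n^{(q)}(\tau)P^nu(x,t-\tau).$$
Summing the exponential series gives
$$\sum_n\frac{\pi_n(\tau+a)\pi_n(\tau+b)}{\pi_n(\tau)}=e^{ab/\tau},\quad a,b\in\C.$$
Applying $\partial_a^q\partial_b^q$ at $a=b=0$, we find $\sum_n\pi_n^{(q)}(\tau)^2/\pi_n(\tau)=q!\,\tau^{-q}$. Now \eqref{eq:point} follows from the Cauchy--Schwarz inequality.
\end{proof}

\begin{coro}\label{coro:poly}
If $\Delta$ is normalized and $u\in\cP_k(G)$, then $\partial_t^qu\equiv0$ for every integer $q>2k$.
\end{coro}

\begin{proof}
Fix $(x,t)$. For $\tau\ge1$ we have $|P^nu(x,t-\tau)|\le C(n+\tau)^k$ and $\sum_n\pi_n(\tau)(n+\tau)^{2k}\le C\tau^{2k}$. So the right side of \eqref{eq:point} is at most $C\tau^{2k-q}$, which tends to $0$ as $\tau\to\infty$.
\end{proof}

For the rest of the section, $X$ is admissible and functions are complex-valued. We fix
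$$p\ge4,\qquad \theta\in\R\ \text{ with }\ |\theta|\le p^{-1/2},\qquad J(z):=|z|^{p-2}\bar z.$$
Integrals on a graph are sums with weights $\mu_x$. We write $\|f\|_{p,R}:=(\int_{B_R}|f|^pd\mu)^{1/p}$. By H\"older's inequality,
\begin{equation}\label{eq:holder}
\|f\|_{p,R}\le e^{\Lambda(R)/p}\|f\|_{q,R},\quad 1\le p\le q\le\infty.
\end{equation}
In the following lemma the dot denotes the complex bilinear extension of the metric.

\begin{lemma}\label{lem:grad}
Let $f$ be $C^1$ and let $\eta\ge0$ be Lipschitz on a Riemannian manifold or an interval. Then, almost everywhere,
$$-\Re\big[e^{i\theta}\,\nabla f\cdot\nabla(\eta^pJ(f))\big]\le2p\,|\nabla\eta|^2|f|^2(\eta|f|)^{p-2}.$$
\end{lemma}

\begin{proof}
Both sides vanish where $f=0$. Elsewhere, write $\nabla f=\frac f{|f|}(Y_1+iY_2)$ with real vectors $Y_1,Y_2$. Then $\nabla J(f)=|f|^{p-3}\bar f\,((p-1)Y_1-iY_2)$. With $\mathcal E:=(p-1)|Y_1|^2+|Y_2|^2$, we get
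$$\nabla f\cdot\nabla(\eta^pJ(f))=(\eta|f|)^{p-2}\Big[\eta^2\big(\mathcal E+i(p-2)Y_1\cdot Y_2\big)+p\eta|f|(Y_1+iY_2)\cdot\nabla\eta\Big].$$
We have $\cos\theta\ge7/8$ and $|\sin\theta|\le p^{-1/2}$. Moreover,
$$(p-2)|Y_1\cdot Y_2|\le\frac{\sqrt p}2\,\mathcal E,\qquad |Y_1|+\frac{|Y_2|}{\sqrt p}\le\sqrt{\frac{3\mathcal E}p}.$$
Hence the real part of $e^{i\theta}$ times the square bracket is at least
$$\frac38\eta^2\mathcal E-\sqrt{3p}\,\eta\sqrt{\mathcal E}\,|f||\nabla\eta|\ge-2p|f|^2|\nabla\eta|^2.\qedhere$$
\end{proof}

On graphs there is no chain rule. We replace it by interpolation along each edge, linear for $f$ and for $1/\eta$.

\begin{lemma}\label{lem:two}
Let $z_0,z_1\in\C$ and $\eta_0,\eta_1\ge0$. Put $Z:=\max_i|z_i|$ and $Z_\eta:=\max_i\eta_i|z_i|$. Then
$$-\Re\big[e^{i\theta}(z_1-z_0)(\eta_1^pJ(z_1)-\eta_0^pJ(z_0))\big]\le8p\,(\eta_1-\eta_0)^2Z^2Z_\eta^{p-2}.$$
\end{lemma}

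\begin{proof}
By symmetry, assume $\eta_0\le\eta_1$. If $\eta_0\le\eta_1/2$, the left side is at most
$$4\eta_1^2Z^2Z_\eta^{p-2}\le16(\eta_1-\eta_0)^2Z^2Z_\eta^{p-2}.$$
Otherwise, define $f$ and $\eta$ on $[0,1]$ by
$$f(r)=(1-r)z_0+rz_1,\qquad\frac1{\eta(r)}=\frac{1-r}{\eta_0}+\frac r{\eta_1}.$$
Then $|f|\le Z$ and $\eta|f|\le Z_\eta$. Also $|\eta'|=\eta^2(\eta_1-\eta_0)/(\eta_0\eta_1)\le2(\eta_1-\eta_0)$. Since $f'=z_1-z_0$ is constant, the claim follows by integrating Lemma~\ref{lem:grad} over $[0,1]$.
\end{proof}

We can now prove the Caccioppoli type inequality in complex time.

\begin{thm}\label{thm:cacc}
Suppose that $R,a>0$ satisfy
\begin{equation}\label{eq:cond}
R\ge2s,\qquad as\le1,\qquad paR\ge8\log p,
\end{equation}
and put $\lambda:=32pa^2$. Let $v$ be continuous on $X\times[\tau_0,\tau_1]$ and a classical solution of $\partial_\tau v=e^{i\theta}\Delta v$ for $\tau_0<\tau<\tau_1$. Then
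\begin{equation}\label{eq:cacc}
\|v(\tau_1)\|_{p,R}^p\le e^{p\lambda(\tau_1-\tau_0)}\|v(\tau_0)\|_{p,4R}^p+e^{-paR/4}\int_{\tau_0}^{\tau_1}p\lambda\,e^{p\lambda(\tau_1-\tau)}\|v(\tau)\|_{p,4R}^p\,d\tau.
\end{equation}
\end{thm}

\begin{proof}
We use the cut-off function $\eta(x):=h(\rho(x,x_0))$, where
$$h(r):=e^{-a(r-R)_+}\min\{1,(3-r/R)_+\}.$$
Thus $0\le\eta\le1$, $\eta=1$ on $B_R$, and $\eta=0$ outside $B_{3R}$. On $[3R/2,\infty)$, the function $h$ is bounded by $e^{-aR/2}$ and has Lipschitz constant at most $(a+R^{-1})e^{-aR/2}$. We claim that for any $f$ (smooth, in the manifold case),
\begin{equation}\label{eq:claim}
\Re\Big[e^{i\theta}\!\int\eta^pJ(f)\Delta f\,d\mu\Big]\le32pa^2\int(\eta|f|)^pd\mu+8p(a+R^{-1})^2e^{-paR/2}\|f\|_{p,4R}^p.
\end{equation}

On a manifold, integrate by parts and apply Lemma~\ref{lem:grad}. Use $|\nabla\eta|\le a\eta$ in $B_{2R}$, and the above bounds on $h$ outside $B_{2R}$.

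On a graph, Green's formula and Lemma~\ref{lem:two} bound the left side of \eqref{eq:claim} by
$$4p\sum_{x,y}w_{xy}T_{xy},\qquad T_{xy}:=|\eta(y)-\eta(x)|^2\max_{\{x,y\}}|f|^2\,\max_{\{x,y\}}(\eta|f|)^{p-2}.$$
Let $x\sim y$. If $x,y\in B_{2R}$, then $as\le1$ gives
$$|\eta(y)-\eta(x)|\le(e^{a\rho(x,y)}-1)\min_{\{x,y\}}\eta\le2a\rho(x,y)\min_{\{x,y\}}\eta,$$
and therefore
$$T_{xy}\le4a^2\rho^2(x,y)\big((\eta|f|)^p(x)+(\eta|f|)^p(y)\big).$$
Otherwise, since $s\le R/2$, both vertices are at distance at least $3R/2$ from $x_0$. In this case $T_{xy}=0$ unless $x,y\in B_{4R}$, and
$$T_{xy}\le(a+R^{-1})^2e^{-paR/2}\rho^2(x,y)\big(|f(x)|^p+|f(y)|^p\big).$$
Summing these estimates and using \eqref{eq:intr}, we obtain \eqref{eq:claim}.

By \eqref{eq:cond}, $R^{-1}\le pa$, so that $(a+R^{-1})^2\le4a^2p^2\le4a^2e^{paR/4}$. Hence $I(\tau):=\int(\eta|v(\tau)|)^pd\mu$ satisfies
$$I'=p\Re\Big[e^{i\theta}\!\int\eta^pJ(v)\Delta v\,d\mu\Big]\le p\lambda I+p\lambda\,e^{-paR/4}\|v\|_{p,4R}^p.$$
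Gronwall's inequality gives \eqref{eq:cacc}.
\end{proof}

\section{Proof of Theorem~\ref{thm:main1}}\label{sec:pf1}

The following counting argument is due to Colding and Minicozzi \cite{CM21}. We record it because it involves no assumption on the space and works for all real $k\ge0$.

\begin{lemma}\label{lem:count}
If every $u\in\cP_k(X)$ is a polynomial in $t$ at each point of $X$, then \eqref{eq:dim} holds on $X$.
\end{lemma}

\begin{proof}
For fixed $x$ we have $u(x,t)=O(|t|^{k/2})$ as $t\to-\infty$. Hence $u=\sum_{i=0}^lt^if_i(x)$ with $l=\lfloor k/2\rfloor$. Choose distinct $t_0,\dots,t_l\in[-1,0]$. Inverting the Vandermonde matrix gives constants $c_{ij}$, independent of $R$, such that
$$R^{2i}f_i(x)=\sum_{j=0}^lc_{ij}\,u(x,R^2t_j).$$
Therefore $\sup_{B_R}|f_i|\le CR^{k-2i}$ for $R\ge1$.

Let $\mathcal K_i\subset\cP_k(X)$ consist of the solutions of degree at most $i$ in $t$, and let $\mathcal K_{-1}=\{0\}$. For $u\in\mathcal K_i$, the heat equation forces $\Delta f_i=0$. So $u\mapsto f_i$ is a linear map from $\mathcal K_i$ to $\cH_{k-2i}(X)$ with kernel $\mathcal K_{i-1}$. Since $\mathcal K_l=\cP_k(X)$, the lemma follows.
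\end{proof}

Theorem~\ref{thm:main1} follows from Corollary~\ref{coro:poly} and Lemma~\ref{lem:count}.

\section{Proof of Theorem~\ref{thm:main2}}\label{sec:pf2}

We extend $u$ to all times, as is also done in \cite{LQSZ}, and then show that its Fourier transform in time is supported at the origin.

We use the following standard facts about the minimal heat semigroup $e^{t\Delta}$, see \cite{Gri} for manifolds and \cite{KL} for graphs. It preserves order and does not increase the supremum norm. For bounded continuous $f$, the function $e^{t\Delta}f$ is a classical solution for $t>0$, and it is continuous up to $t=0$ with initial value $f$. We also use that locally integrable distributional solutions of the heat equation are classical.

\begin{lemma}\label{lem:ext}
Suppose that $\Lambda(R)=o(R^{4/3})$. Let $u\in\cP_k(X)$ and $N:=\lceil3k/2\rceil$. Then $u$ extends to a real solution on $X\times\R$, and there are $C,R_*$ such that
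\begin{equation}\label{eq:ext}
\|u(t)\|_{p,R}\le Ce^{\Lambda(R)/p}R^k(1+|t|)^N,\quad\forall\,t\in\R,\ R\ge R_*,\ 1\le p\le R^{4/3}.
\end{equation}
\end{lemma}

\begin{proof}
For $t\le0$ the estimate follows from the definition of $\cP_k$. Fix $\gamma\ge8$ with $e^{2-\gamma/4}\le4^{-k}/2$. Choose $R_*\ge\max\{4,\gamma s\}$ such that $\Lambda(4R)\le R^{4/3}$ for all $R\ge R_*$.

Let $f$ be the positive or the negative part of $u(\cdot,0)$, and let $v_n:=e^{t\Delta}\min\{f,n\}$. For $R\ge R_*$ and $j\ge0$, set
$$R_j:=4^jR,\quad p_j:=R_j^{4/3},\quad T:=\frac{R^{2/3}}{32\gamma^2},\quad S_j:=\sup_{0\le t\le T}\|v_n(t)\|_{p_j,R_j}.$$
We apply Theorem~\ref{thm:cacc} with radius $R_j$, $p=p_j$, $a=\gamma/R_j$ and $\theta=0$. Condition \eqref{eq:cond} holds, and $\lambda T\le1$. Taking $p_j$-th roots in \eqref{eq:cacc} and using \eqref{eq:holder}, we get
$$S_j\le e\|f\|_{p_j,4R_j}+e^{1-\gamma/4}\sup_{0\le t\le T}\|v_n(t)\|_{p_j,4R_j}\le CR_j^k+\frac{4^{-k}}2S_{j+1}.$$
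Since $S_j\le en$ for all $j$, iteration gives $S_0\le CR^k$, with $C$ independent of $n$ and $R$.

Consequently, $v_n$ increases to a locally integrable limit which obeys the same bound. By monotone convergence, the limit is a distributional solution with initial value $f$. We define $u$ for $t>0$ as the difference of the limits for the positive and negative parts. The resulting function is a distributional, hence classical, solution on $X\times\R$, and
$$\|u(t)\|_{R^{4/3},R}\le CR^k\quad\text{whenever } R\ge R_*,\ 0\le t\le R^{2/3}/(32\gamma^2).$$
For arbitrary $t>0$, use this with radius $\max\{R,(32\gamma^2t)^{3/2}\}$, restrict to $B_R$, and apply \eqref{eq:holder}.
\end{proof}

Now let $u$ be a real solution on $X\times\R$ such that, for some integer $N\ge0$,
\begin{equation}\label{eq:temp}
\sup_{B_R}|u(\cdot,t)|\le C_R(1+|t|)^N,\quad\forall R>0,\ t\in\R.
\end{equation}
The derivatives of $u$ then satisfy bounds of the same form. On manifolds this follows from interior parabolic estimates, which are invariant under time translation. By the same estimates, \eqref{eq:ext} implies \eqref{eq:temp}. On graphs both assertions are immediate.

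For $\omega>0$ and $\chi\in C_c^\infty((\omega,\infty))$, define the entire functions of $z$
$$\psi(z):=\int_\R e^{iz\xi}\chi(\xi)\,d\xi,\qquad U(x,z):=\int_\R\psi(z-t)u(x,t)\,dt.$$
Integration by parts shows that $\partial_zU=\Delta U$. It also gives $|\psi(z)|\le C_n(1+|z|)^{-n}e^{-\omega\Im z}$ for all $n$ when $\Im z\ge0$. Thus
\begin{equation}\label{eq:U}
\sup_{B_R}|U(\cdot,z)|\le C_R(1+|z|)^Ne^{-\omega\Im z},\quad\Im z\ge0.
\end{equation}
We measure $U$ by the finite quantities
$$\Phi(p,R):=\sup_{t\in\R}\frac{\|U(t)\|_{p,R}}{|1-it/L_p|^N},\qquad L_p:=\frac{4(N+1)\sqrt p}{\omega}.$$

\begin{lemma}\label{lem:gain}
There are $p^*,R^*$, depending only on $\omega$ and $s$, such that for $q\ge p\ge p^*$, $R\ge R^*$ and $R'\ge4R$,
\begin{equation}\label{eq:gain}
\Phi(p,R)\le\exp\Big(\frac{\Lambda(4R)}p-\frac{\sqrt\omega\,R}{64\,p^{3/4}}\Big)\,\Phi(q,R').
\end{equation}
\end{lemma}

\begin{proof}
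Put $a:=\sqrt\omega/(16p^{3/4})$, so that $\lambda=32pa^2=\omega/(8\sqrt p)$. Choose $p^*\ge4$ so that $as\le1$ for $p\ge p^*$, and let $R^*:=\max\{2s,512/\sqrt\omega\}$. Since $\log p\le4p^{1/4}$, condition \eqref{eq:cond} holds.

By \eqref{eq:U}, the map $z\mapsto e^{-i\omega z}(1-iz/L_p)^{-N}U(\cdot,z)$ is bounded and holomorphic on the closed upper half-plane, with values in $L^p(B_{4R})$. By the Phragm\'en--Lindel\"of principle,
$$\|U(z)\|_{p,4R}\le e^{-\omega\Im z}\,|1-iz/L_p|^N\,\Phi(p,4R),\quad\Im z\ge0.$$
Fix $t\in\R$ and let $\theta:=-p^{-1/2}$. On the ray $z=t+e^{i\theta}\tau$, $\tau\le0$, we have
$$\Im z\ge\frac{|\tau|}{2\sqrt p},\qquad|1-iz/L_p|\le|1-it/L_p|\,e^{|\tau|/L_p}.$$
Since $N/L_p\le\omega/(4\sqrt p)$, the function $v(\tau):=U(\cdot,t+e^{i\theta}\tau)$ satisfies
$$\|v(\tau)\|_{p,4R}\le De^{-2\lambda|\tau|},\qquad D:=|1-it/L_p|^N\Phi(p,4R).$$
It also solves $\partial_\tau v=e^{i\theta}\Delta v$. Take $\tau_1=0$ in \eqref{eq:cacc} and let $\tau_0\to-\infty$. The first term on the right tends to $0$, and we are left with
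$$\|U(t)\|_{p,R}^p\le e^{-paR/4}D^p\int_{-\infty}^0p\lambda\,e^{-p\lambda|\tau|}d\tau=e^{-paR/4}D^p.$$
Hence $\Phi(p,R)\le e^{-aR/4}\Phi(p,4R)$. Finally, $\Phi(p,4R)\le e^{\Lambda(4R)/p}\Phi(q,R')$ by \eqref{eq:holder} and $L_p\le L_q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main2}]
In both cases we extend $u$ to a solution satisfying \eqref{eq:temp}, and show that $U(x,t)=0$ for real $t$ and all $\omega,\chi$. This means that the Fourier transform of the tempered distribution $u(x,\cdot)$ vanishes on $(0,\infty)$. As $u$ is real, the transform is then supported in $\{0\}$, so $u(x,\cdot)$ is a polynomial. Given this, (a) follows from Lemma~\ref{lem:count}, and (b) follows because a bounded polynomial is constant.

(a) Extend $u$ by Lemma~\ref{lem:ext}. By Minkowski's inequality, $U$ also satisfies \eqref{eq:ext}. Choose $\delta\in(0,1]$ so small that
$$\exp\Big(1-\frac{\sqrt\omega}{64\,\delta^{3/4}}\Big)\le4^{-(k+N+1)}.$$
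Put $R_j:=4^jR$ and $p_j:=\delta R_j^{4/3}$. If $R$ is large enough, then for all $j\ge0$ we have $R_j\ge\max\{R_*,R^*\}$, $p_j\ge p^*$, $L_{p_j}\ge1$ and $\Lambda(4R_j)\le p_j$. The last inequality uses the hypothesis on $\Lambda$. Lemma~\ref{lem:gain} gives
$$\Phi(p_0,R)\le4^{-j(k+N+1)}\Phi(p_j,R_j).$$
On the other hand, \eqref{eq:ext} and $1+|t|\le2L_{p_j}|1-it/L_{p_j}|$ give
$$\Phi(p_j,R_j)\le CR_j^kL_{p_j}^N\le CR_j^{k+N}.$$
Letting $j\to\infty$, we get $\Phi(p_0,R)=0$. Since $R$ can be arbitrarily large, $U$ vanishes.

(b) Extend the bounded solution $u$ by $e^{t\Delta}u(\cdot,0)$ for $t>0$. We take $N=0$. Then $U$ is bounded on $X\times\R$, and $\Phi(q,R)\le Ce^{\Lambda(R)/q}$ for all $q,R$. Put $r_j:=4^j$ and $b_j:=\Lambda(4r_j)/r_j$. As $\Lambda$ is nondecreasing, the hypothesis implies $\sum_jr_jb_j^{-3}=\infty$.

We claim that there are a set $S\subset\N$ and numbers $\beta_j\ge\max\{1,b_j\}$, nondecreasing in $j\in S$, such that
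\begin{equation}\label{eq:S}
\sum_{j\in S}r_j\beta_j^{-3}=\infty.
\end{equation}
If $\liminf b_j<\infty$, take $\beta_j$ equal to a large constant along a subsequence. Otherwise $b_j\to\infty$, and we take $S:=\{j:b_j=\min_{i\ge j}b_i\}$ and $\beta_j:=b_j$. For each $j$, the minimum $\min_{i\ge j}b_i$ is attained at some $j'\ge j$. Then $j'\in S$ and $r_jb_j^{-3}\le4^{j-j'}r_{j'}b_{j'}^{-3}$. Summing over $j$ proves \eqref{eq:S}. After discarding finitely many indices we have $\beta_j\ge1$, which proves the claim.

Choose $K\ge p^*$ with $\sqrt\omega\,K^{1/4}\ge128$, and set $p_j:=K\beta_j^4$ for $j\in S$. Then
$$\frac{\Lambda(4r_j)}{p_j}-\frac{\sqrt\omega\,r_j}{64\,p_j^{3/4}}\le-\frac{r_j}{K\beta_j^3}.$$
Let $j_1<j_2<\cdots$ be consecutive elements of $S$ with $r_{j_1}\ge R^*$. Apply \eqref{eq:gain} at the radii $r_{j_1},\dots,r_{j_n}$ in turn, and let $q\to\infty$ in the last step. This gives
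$$\Phi(p_{j_1},r_{j_1})\le C\exp\Big(-\frac1K\sum_{l=1}^nr_{j_l}\beta_{j_l}^{-3}\Big),$$
with $C$ independent of $n$. By \eqref{eq:S}, the left side is zero. Since $j_1$ can be arbitrarily large, $U$ vanishes.
\end{proof}

\section{Appendix: Examples at the critical volume growth}

We prove Theorem~\ref{thm:sharp}. In each example we find, for all $\omega>0$, a solution of $\Delta\varphi=i\omega\varphi$ with $\varphi(x_0)=1$ and
\begin{equation}\label{eq:phi}
\log|\varphi(x)|\le\begin{cases}C\omega^2\log(2+\rho(x,x_0)),&\kappa=0,\\ C\omega^2,&\kappa>1/3,\end{cases}
\end{equation}
where $C$ does not depend on $\omega$. The functions $u_\omega:=\Re(e^{i\omega t}\varphi)$ solve the heat equation. They are linearly independent, because $u_\omega(x_0,t)=\cos\omega t$. If $\kappa=0$, they belong to $\cP_k$ whenever $C\omega^2\le k$. If $\kappa>1/3$, they belong to $\cP_0$. It therefore suffices to check \eqref{eq:phi} and the bounds on $\Lambda$ and $\dim\cH_k$. Below, $\delta>0$ is a small parameter.

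\subsection*{The graph}
We use an antitree, see \cite{Woj}. Let $\sigma_0=\sigma_1=\sigma_2=1$ and
$$\sigma_n:=\big\lceil\delta n^2(\log n)^{1/2}(\log\log n)^{3\kappa/2}\big\rceil,\quad n\ge3.$$
This sequence is nondecreasing. Take disjoint sets $V_n$ with $\sigma_n$ elements, where $V_0=\{x_0\}$, and join each vertex of $V_n$ to each vertex of $V_{n+1}$. All edge and vertex weights are $1$.

Give the edges between $V_n$ and $V_{n+1}$ the length $(\sigma_n+\sigma_{n+2})^{-1/2}$, and let $\rho$ be the path metric. The degree of either endpoint of such an edge is at most $\sigma_n+\sigma_{n+2}$. So $\rho$ is intrinsic and $s\le1$. The vertices of $V_n$ lie at distance
$$\rho_n=\sum_{j<n}(\sigma_j+\sigma_{j+2})^{-1/2}\sim\frac4{3\sqrt{2\delta}}(\log n)^{3/4}(\log\log n)^{-3\kappa/4}$$
from $x_0$, and hence balls are finite. Since $\Lambda(\rho_n)\sim3\log n$, we obtain
$$\Lambda(R)\sim c_\kappa\,\delta^{2/3}R^{4/3}(\log R)^\kappa,$$
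where $c_\kappa$ depends only on $\kappa$. This gives the volume bound for small $\delta$.

All vertices of $V_n$ have the same neighbours, so a harmonic function is constant on each $V_n$. The equation at $V_0,V_1,\dots$ then shows that it is constant. Thus $\dim\cH_k=1$.

We look for $\varphi$ with a constant value $\varphi_n$ on $V_n$, where $\varphi_0=1$. Put $W_n:=\sigma_n\sigma_{n+1}$ and $d_n:=\varphi_{n+1}-\varphi_n$. The equation $\Delta\varphi=i\omega\varphi$ is the recursion
$$W_nd_n-W_{n-1}d_{n-1}=i\omega\sigma_n\varphi_n,\qquad W_{-1}d_{-1}:=0.$$
Summing it, first directly and then against $\bar\varphi_n$, gives
$$W_nd_n=i\omega\sum_{j\le n}\sigma_j\varphi_j,\qquad W_n\Re(d_n\bar\varphi_n)=\sum_{j<n}W_j|d_j|^2.$$
By the second identity,
$$0\le|\varphi_{n+1}|^2-|\varphi_n|^2\le\frac2{W_n}\sum_{j\le n}W_j|d_j|^2.$$
So $|\varphi_n|$ is nondecreasing, and the first identity yields $W_j|d_j|^2\le\omega^2(j+1)^2|\varphi_j|^2$. Consequently,
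$$|\varphi_{n+1}|^2\le\Big(1+\frac{2\omega^2(n+1)^3}{\sigma_n^2}\Big)|\varphi_n|^2,$$
and hence
$$\log|\varphi_n|\le C\omega^2\Big(1+\sum_{3\le j<n}\frac1{j\log j\,(\log\log j)^{3\kappa}}\Big).$$
For $\kappa>1/3$ the series converges. For $\kappa=0$ the bracket is at most $C\log(2+\rho_n)$. This proves \eqref{eq:phi}.

\subsection*{The manifold}
Let $F$ be a smooth even function with $F(r)=\delta r^{4/3}(\log r)^\kappa$ for large $r$. Put $A:=e^F$ and $h(r):=r^2\sin r$. On $\R\times(\R/2\pi\Z)^2$ consider the metric
$$dr^2+A(r)\big(e^{2h(r)}dy_1^2+e^{-2h(r)}dy_2^2\big),$$
with $x_0$ in the slice $r=0$. We have $|r|\le\rho(\cdot,x_0)\le|r|+C$, so the metric is complete. Its volume density is $A$. Thus $\Lambda(R)\le F(R)+C\log R$ for large $R$, and we may take $\delta=\varepsilon/2$.

Let $f(r)$ be the real or imaginary part of the Fourier coefficient, of index $\xi\in\Z^2$, of a function in $\cH_k$. Then $f$ has polynomial growth and
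$$(Af')'=Qf,\qquad Q:=e^{-2h}\xi_1^2+e^{2h}\xi_2^2.$$
Suppose that $\xi\ne0$ and $f\not\equiv0$. After a change of sign, $f(r_0)>0$ for some $r_0$. We may assume $f'(r_0)\ge0$, since otherwise the same argument applies as $r\to-\infty$. Then $f$ is increasing on $[r_0,\infty)$. On any interval of length $2\pi$, each of the sets $\{\sin r\ge1/2\}$ and $\{\sin r\le-1/2\}$ has measure greater than $1$. So for large $r$,
$$A(r)f'(r)\ge f(r_0)\int_{r-2\pi}^rQ\ge f(r_0)\,e^{(r-2\pi)^2}.$$
Since $F(r)=o(r^2)$, this contradicts polynomial growth. Hence the elements of $\cH_k$ depend only on $r$ and solve $(Af')'=0$, which gives $\dim\cH_k\le2$.

Finally, let $\varphi(r)$ be the even solution of $(A\varphi')'=i\omega A\varphi$ with $\varphi(0)=1$. For $r\ge0$,
$$A\varphi'=i\omega\int_0^rA\varphi,\qquad A\Re(\varphi'\bar\varphi)=\int_0^rA|\varphi'|^2.$$
So $|\varphi|$ is nondecreasing on $[0,\infty)$, and $|\varphi'|\le\omega|\varphi|\,m/A$, where $m(r):=\int_0^rA$. It follows that
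$$(\log|\varphi|)'\le\frac{\omega^2}{A(r)}\int_0^r\frac{m^2}A.$$
Since $F''/(F')^2\to0$, l'H\^opital's rule gives $m\sim A/F'$ and $\int_0^rm^2/A\sim A/(F')^3$. Therefore $(\log|\varphi|)'$ is at most $C\omega^2r^{-1}(\log r)^{-3\kappa}$ for large $r$, and at most $C\omega^2$ on the remaining bounded interval. Integration gives \eqref{eq:phi}, and the proof of Theorem~\ref{thm:sharp} is complete.

\end{document}
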